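\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\intk}{\int_{\mathbf{k}}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Propagation of quantum fluctuations in the quantum Ising model
beyond logarithmic times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the correlations generated in the nearest-neighbour quantum Ising
model when the coupling $J$ is suddenly switched on in a transverse field $B$,
with error bounds for the exact dynamics of the infinite lattice. They are
given by the wave function of two hard-core magnons in two limits: (1) at fixed
coordination number $Z$ and weak coupling, for times $t\ll B/J^2$ (up to a
logarithm in two dimensions), where this wave fills a cube expanding at twice
the maximal group velocity; and (2) at large $Z$ and any fixed $J/B$, for
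$Jt\ll Z^{3/4}$, where it forms a thin spherical shell expanding at the speed
$J/\sqrt Z$. We also prove that, at large $Z$, a quench beyond the critical
point creates no local order before the time $ZB/(25J^2)$. This is far longer
than the time of order $\ln Z$ suggested by the growth of the unstable modes.
\end{abstract}

\maketitle

{\it Introduction:}
Quantum annealers and arrays of Rydberg atoms realize the quantum Ising model,
and the growth of its correlations can now be followed on lattices of hundreds
of qubits \cite{exp}. Such measurements are usually read through the
quasiparticle picture \cite{CC}: a quench emits pairs of excitations with
opposite momenta, so that correlations spread at twice the group velocity. In
1D (one dimension) this follows from the exact solution \cite{BMD,CEF}. In
higher dimension, Navez, Tsironis and Zagoskin \cite{NTZ} obtained the factor
two by truncating the $1/Z$ hierarchy \cite{NS} at two-site correlations. They
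also found an exponential growth of the correlations after a quench into the
ferromagnetic phase. Kaneko and Danshita \cite{KD} later estimated the speed in
2D from linear spin-wave theory, and noticed in 1D that this theory gives the
right strong-field speed but the wrong profile.

These approximations come without error bounds. Lieb-Robinson estimates
\cite{LR,BHV,WH} limit the speed only from above. Prethermalization theorems
\cite{ADHH} reduce the strong-field model to one that conserves magnons but is
still interacting. Long-time bounds exist for mean-field Bose gases \cite{NRS},
but they concern a single cloud rather than an infinite system with a finite
density of excitations. On lattices of high dimension, the closest rigorous
work \cite{FPP} derives the one-site mean-field dynamics of the Bose-Hubbard
model with an error that grows at least exponentially in time. A bound of this
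kind expires after a time of order $\ln Z$, whereas a magnon needs a time
$\sqrt Z/J$ to leave its site.

Two questions therefore remain. Does the exact dynamics in higher dimension
produce a front, and with what speed and shape? How soon can the order appear?

In this Letter, we answer the first question in the weak-coupling and
large-$Z$ limits and give a lower bound for the second. Instead of truncating
the hierarchy, we combine the conservation of energy with an almost conserved
overlap. Together they force the pair correlations to nearly saturate an
uncertainty relation, and this fixes their form. After proving the error bound
and comparing it with the 1D solution, we deduce the propagation speeds and
treat the quench beyond the critical point.

{\it Quantum Ising model:}
We use the Hamiltonian of Ref.~\cite{NTZ},
\begin{equation}
\hat H=-\frac{J}{Z}\sum_{\mu\nu}T_{\mu\nu}\hat S^z_\mu\hat S^z_\nu
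-B\sum_\mu\hat S^x_\mu~,
\end{equation}
for spins $1/2$ on a periodic hypercubic lattice of $L^D$ sites. Here $Z=2D$,
$J,B>0$, $\hbar=1$, and $T_{\mu\nu}$ equals one for nearest neighbours and zero
otherwise. The initial state $|\Omega\rangle$ has all spins along $+x$, and the
limit $L\to\infty$ is taken at fixed time. The linearized excitations have the
frequency $\omega_\kk=(B^2-BJT_\kk)^{1/2}$ with $T_\kk=\sum_i\cos k_i/D$, and
the mean-field critical point is $J=B$.

The natural variables, which follow the $\sqrt Z$ scaling of Ref.~\cite{MV},
are
\begin{equation}
\eps=\frac{J}{4B\sqrt Z}~,\quad \tau=\frac{Jt}{\sqrt Z}~,\quad
A_{\mu\nu}=\frac{T_{\mu\nu}}{\sqrt Z}~.
\end{equation}
We assume $\eps\le1/8$ throughout. The letter $C$ denotes constants that are
independent of $D$, $J$, $B$ and $t$.

We introduce the magnon operators $\hat b_\mu=\hat S^z_\mu-i\hat S^y_\mu$,
$\hat n_\mu=\hat b^\dagger_\mu\hat b_\mu=\frac12-\hat S^x_\mu$ and
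$\hat X_\mu=\hat b_\mu+\hat b^\dagger_\mu$. They obey $\hat b_\mu^2=0$ and
$[\hat b_\mu,\hat b^\dagger_\nu]=\delta_{\mu\nu}(1-2\hat n_\mu)$. The evolution
in $\tau$ is generated by
\begin{equation}\label{h}
\hat h=\frac1{4\eps}\sum_\mu\hat n_\mu
-\frac14\sum_{\mu\nu}A_{\mu\nu}\hat X_\mu\hat X_\nu~.
\end{equation}
The spin-flip symmetry gives $\langle\hat b_\mu\rangle=0$. The correlators
$N_\nu=\langle\hat b_0^\dagger\hat b_\nu\rangle$ and
$P_\nu=\langle\hat b_0\hat b_\nu\rangle$ are even in $\nu$, and $P_0=0$. We
write $n=N_0$ for the magnon density. For $\nu\ne0$ the spin correlators
$M^{ij}_{0\nu}=\langle\hat S^i_0\hat S^j_\nu\rangle$ are
\begin{equation}
M^{zz}_{0\nu}=\frac{N_\nu+\re P_\nu}{2}~,\quad
M^{yy}_{0\nu}=\frac{N_\nu-\re P_\nu}{2}~,
\end{equation}
and $M^{yz}_{0\nu}=-{\rm Im}\,P_\nu/2$.

A subscript $\kk$ denotes the Fourier transform, and $\intk$ the average over
the Brillouin zone. Functions on the lattice have the scalar product
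$(g,g')=\intk g^*_\kk g'_\kk$ and the norm $\|g\|$. The unit vector
$a_\nu=A_{0\nu}$ has the transform $a_\kk=\sqrt Z\,T_\kk$. Since
\begin{equation}\label{gauss}
\intk e^{sa_\kk}=I_0\big(s\sqrt{2/D}\big)^D\le e^{s^2/2}~,
\end{equation}
each moment of $a_\kk$ is bounded uniformly in $D$.

{\it Two-magnon approach:}
Two magnons cannot occupy the same site. Their relative motion is therefore
generated by $A_\perp=\Pi A\Pi$, where $\Pi$ removes the component at $\nu=0$.
This on-site subtraction also appears in the truncated equations of
Ref.~\cite{NTZ}, and the corresponding pair wave for 1D bosons was used in
Ref.~\cite{Cheneau}. We define
\begin{equation}\label{K}
u(\tau)=e^{i\tau A_\perp}a~,\quad
K(\tau)=\eps\left[a-e^{-2iBt}u(\tau)\right].
\end{equation}
Thus $K$ is a static nearest-neighbour term plus a travelling wave of norm
$\eps$. Its accuracy is governed by
\begin{align}
\xi&=\eps\,(1+\tau)\,\Lambda\,\ell~,\\
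\Lambda&=\min\left\{\sqrt Z,\ 6\tau+3\sqrt{\ln(1/\eps)}\right\},
\end{align}
where $\ell=\ln(e+\tau)$ for $D=2$ and $\ell=1$ otherwise.

Our main result is the following. {\it In every dimension, whenever
$\xi\le1/8$, the error $R_\kk=|P_\kk-K_\kk|+N_\kk$ of the exact dynamics
satisfies}
\begin{equation}\label{main}
\intk\frac{R_\kk^2}{1+R_\kk}\le\Delta\equiv C\eps^2\xi^{4/5}~.
\end{equation}
The left side counts small errors by their square and large errors by their
modulus. It is to be compared with the squared norm $\eps^2$ of the wave, so
the relative error vanishes with $\xi$. At fixed $D$ this happens for
$J/B\to0$ and $\ell t\ll B/J^2$. At fixed $J/B$, on either side of the
transition, it happens for $Z\to\infty$ and $Jt\ll Z^{3/4}$. The next four
sections prove Eq.~(\ref{main}).

{\it Large coordination number bound:}
We first need a Lieb-Robinson estimate with an explicit dependence on $D$. The
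argument is of the type used in Refs.~\cite{BHV,WH}. The spin precesses as
$\partial_\tau\vec S_\mu=\vec{\cal B}_\mu\times\vec S_\mu$, with
$\vec{\cal B}_\mu=-(1/(4\eps),\,0,\,(A\hat X)_\mu)$. Fix a site $\lambda$ and
set $\vec\Gamma_\mu=[2\vec S_\mu(\tau),\hat n_\lambda(0)]$. Then
\begin{equation}
\partial_\tau\vec\Gamma_\mu=\vec{\cal B}_\mu\times\vec\Gamma_\mu
-\sum_\nu A_{\mu\nu}\Gamma^z_\nu\,(\vec e_z\times2\vec S_\mu)~.
\end{equation}
Regard $\vec\Gamma_\mu$ as an operator from the Hilbert space ${\cal H}$ to
$\mathbb C^3\otimes{\cal H}$. The first term multiplies it on the left by an
anti-Hermitian operator and so preserves its norm. The second has a norm at
most $\sqrt2\sum_\nu A_{\mu\nu}\|\vec\Gamma_\nu\|$. As
$\|\vec\Gamma_\mu(0)\|=\sqrt2\,\delta_{\mu\lambda}$, iteration gives
$\|\vec\Gamma_\mu\|\le\sqrt2\,(e^{\sqrt2\tau A})_{\mu\lambda}$. The commutators
of $\hat n_\lambda(0)$ with $\hat b_\mu(\tau)$ and $\hat b^\dagger_\mu(\tau)$
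are thus bounded by $(e^{\sqrt2\tau A})_{\mu\lambda}$.

Now order the sites and insert
\begin{equation}
1-|\Omega\rangle\langle\Omega|=
\sum_\lambda\hat n_\lambda\prod_{\lambda'<\lambda}(1-\hat n_{\lambda'})
\end{equation}
between the two Heisenberg operators in $N_\nu$ or $P_\nu$. Because
$\hat n_\lambda|\Omega\rangle=0$, each term is bounded by the product of two
such commutators. Hence
\begin{equation}\label{LR}
|N_\nu|,\ |P_\nu|\le\big(e^{2\sqrt2\tau A}\big)_{0\nu}~.
\end{equation}
This holds for every $L$ and makes the correlators summable uniformly in $L$.
The inequalities below that involve the mode operators $\hat b_\kk$ are derived
at finite $L$ and therefore pass to the limit.

Equations (\ref{gauss}) and (\ref{LR}) give $\intk N_\kk^2\le e^{16\tau^2}$.
We use this to bound the population of the modes with $|a_\kk|>\Lambda$. There
are no such modes if $\Lambda=\sqrt Z$. Otherwise $\Lambda>2$, and these modes
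obey $a_\kk^4\le\Lambda^4e^{\Lambda(|a_\kk|-\Lambda)}$. The Cauchy-Schwarz
inequality and Eq.~(\ref{gauss}) then yield
\begin{equation}\label{tail}
\int_{|a_\kk|>\Lambda}a_\kk^2N_\kk
\le\sqrt2\,\Lambda^2e^{8\tau^2-\Lambda^2/4}\le\Lambda^2\eps^2~.
\end{equation}
Consequently the moments $m_j=\intk|a_\kk|^jN_\kk$ satisfy
$m_j\le\Lambda^j(n+\eps^2)$ for $j=1,2$.

{\it Energy conservation:}
The expectation of $\hat h$ is zero at all times, which means
\begin{equation}\label{energy}
n=2\eps\intk a_\kk\,(N_\kk+\re P_\kk)~.
\end{equation}
The spin algebra gives
$\langle\hat b_\kk\hat b_\kk^\dagger\rangle=1-2n+N_\kk$, and with it the
uncertainty relation
\begin{equation}\label{unc}
|P_\kk|\le\sqrt{N_\kk(1+N_\kk)}\le N_\kk+\sqrt{N_\kk}~.
\end{equation}
It follows that $n\le4\eps m_1+2\eps\sqrt n$. If $\eps\Lambda\le1/8$, the
bound on $m_1$ turns this into $n\le\eps^2+4\eps\sqrt n$, that is,
$\sqrt n\le(2+\sqrt5)\eps$. Therefore
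\begin{equation}\label{apriori}
n\le18\eps^2,\quad m_1\le19\Lambda\eps^2,\quad m_2\le19\Lambda^2\eps^2.
\end{equation}
Since $\Lambda$ does not decrease with $\tau$, these bounds also hold at all
earlier times.

{\it Pair wave:}
Let $f(\tau)=(a,u(\tau))=\int e^{i\tau E}\rho(dE)$, where $\rho$ is the
spectral measure of $A_\perp$ in the state $a$. The function $f$ is real and
even because the lattice is bipartite. The equation
$\partial_\tau u_\kk=ia_\kk u_\kk-if$ has the solution
\begin{align}
u_\kk(\tau)&=e^{i\tau a_\kk}U_\tau(a_\kk)~,\nonumber\\
U_\tau(E)&=E-i\int_0^\tau ds\,e^{-isE}f(s)~.\label{U}
\end{align}
With the Green function $G(z)=\intk(z-a_\kk)^{-1}$, we claim that
\begin{align}
&|U_\tau(E)-E|\le C\ell\quad\text{for all real }E,\label{P1}\\
&\lim_{\tau\to\infty}\intk\left|U_\tau(a_\kk)-1/G(a_\kk-i0)\right|^2=0~,
\label{P2}\\
&\lim_{\tau\to\infty}\ \sup_{D\ge3}\ \frac1\tau\int_0^\tau ds\,s|f(s)|=0~.
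\label{P3}
\end{align}

To prove this, set
$\varphi(\tau)=\intk e^{i\tau a_\kk}={\cal J}_0(\tau\sqrt{2/D})^D$, where
${\cal J}_j$ are the Bessel functions. The hard-core condition $\intk u_\kk=0$
reads $\varphi*f=-\varphi'$, with $*$ the convolution on $(0,\infty)$. In terms
of Laplace transforms,
\begin{equation}\label{laplace}
\tilde f(p)=1/\tilde\varphi(p)-p~,\quad\tilde\varphi(iz)=-iG(z)~.
\end{equation}
If $f$ is integrable, then $U_\tau(E)$ converges uniformly to
$E-i\tilde f(iE)=1/G(E-i0)$, and $|U_\tau-E|\le\int_0^\infty|f|$. This settles
$D=1$, where $f(s)=\sqrt2{\cal J}_1(\sqrt2s)/s$.

For $D\ge3$ we add the hard-core condition to its derivative:
\begin{equation}\label{volterra}
f+(\varphi+\varphi')*f=-\varphi'-\varphi''~.
\end{equation}
The functions $\varphi,\varphi',\varphi''$ decay as $\tau^{-D/2}$ and are
integrable. The Paley-Wiener theorem \cite{GLS} states that, for an integrable
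kernel $\kappa$, the map $f\mapsto f+\kappa*f$ has a bounded inverse on
$L^1(0,\infty)$ if $1+\tilde\kappa(p)\ne0$ for $\re p\ge0$. Here
$1+\tilde\kappa=(1+p)\tilde\varphi$, and $\re\tilde\varphi>0$ for $\re p>0$. At
$p=iE$ inside the band, $\re\tilde\varphi$ is $\pi$ times the density of states
of $a_\kk$, which is positive. At or outside the band edges,
$\tilde\varphi=-i\intk(E-a_\kk)^{-1}\ne0$. So $f$ is integrable. The same
argument applies to the limit $\varphi=e^{-\tau^2/2}$ reached for $D\to\infty$.

It remains to make this uniform in $D$. We have
$|{\cal J}_0(x)|\le(1+\alpha x^2)^{-1/4}$ for some $\alpha>0$,
$|{\cal J}_0'(x)|\le|x|/2$ and $|{\cal J}_0''|\le1/2$. For $D\ge12$ the three
functions $\varphi,\varphi',\varphi''$ are therefore bounded by
\begin{equation}
(1+\tau^2)\big|{\cal J}_0(\tau\sqrt{2/D})\big|^{D-2}\le C(1+\tau^2)^{-3/2}.
\end{equation}
By dominated convergence they tend in $L^1$ to their Gaussian limits. Operator
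inversion is continuous, so the solution $f$ of Eq.~(\ref{volterra}) also
converges in $L^1$ as $D\to\infty$. The solutions for $D\ge3$ thus form a
relatively compact set in $L^1$, which gives Eqs.~(\ref{P1}) and (\ref{P3}).

For $D=2$ the density of states is at least $1/(2\pi)$ on the whole band
$[-2,2]$. Hence $\re\tilde f\le1/\re\tilde\varphi\le C$ for $p=\eta+iE$ with
$0<\eta\le1$ and $|E|\le2$. Since $\re\tilde f/\pi$ is the Poisson integral of
$\rho$, this measure has a bounded density. Then
\begin{equation}
|U_\tau(E)-E|\le\int\rho(dE')\min\Big\{\tau,\frac2{|E-E'|}\Big\}\le C\ell~.
\end{equation}
By the theorem of M.~Riesz, the partial Fourier integrals in Eq.~(\ref{U})
converge in $L^4(dE)$. The density of states has only a logarithmic
singularity and is square integrable, so H\"older's inequality gives
Eq.~(\ref{P2}).

{\it Quench dynamics:}
We now return to the many-body problem. From
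\begin{equation}
i\partial_\tau\hat b_\mu=\frac{\hat b_\mu}{4\eps}
-\frac12(1-2\hat n_\mu)(A\hat X)_\mu
\end{equation}
and the inversion symmetry, we obtain the exact equation
\begin{align}
i\partial_\tau P&=\Big(\frac1{2\eps}-A_\perp\Big)P-\frac a2+\Pi r~,
\label{eom}\\
r&=\frac\theta2\,a-AN+2F~.\nonumber
\end{align}
Here $F_\nu=\langle\hat n_0(A\hat X)_0\hat b_\nu\rangle$. The number
$\theta=1-\langle(1-2\hat n_0)(1-2\hat n_\nu)\rangle$, evaluated for a nearest
neighbour $\nu$, lies between $0$ and $4n$.

Fix a final time with $\xi\le1/8$, and keep $\Lambda$, $\ell$ and $\xi$ at
their final values. The bounds (\ref{apriori}) then apply. We test
Eq.~(\ref{eom}) against a pair wave averaged over a short time
$\sigma=\xi^{1/5}$,
\begin{equation}
w(\tau)=\frac{e^{-i\tau/2\eps}}{2\sigma}\int_{-\sigma}^\sigma ds\,u(\tau+s)~,
\end{equation}
where $\tau/2\eps=2Bt$. It obeys $\Pi w=w$ and
$i\partial_\tau w=(1/2\eps-A_\perp)w$, and its norm is constant and at most
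one. The average replaces the factor $a_\kk$ in Eq.~(\ref{U}) by
$\sin(\sigma a_\kk)/\sigma$, so Eq.~(\ref{P1}) gives
\begin{equation}\label{W}
|w_\kk|\le W\equiv C\ell/\sigma~.
\end{equation}
The vectors $A_\perp a$ and $A_\perp^2a$ have the transforms $a_\kk^2-1$ and
$a_\kk^3-a_\kk$, so their norms are bounded by $C$. In particular
\begin{equation}\label{smooth}
\|a-w(0)\|\le\sigma^2\|A_\perp^2a\|/6\le C\sigma^2~.
\end{equation}

The almost conserved overlap is
\begin{equation}
\Phi=(w,\,P-\eps a-2\eps^2A_\perp a)~.
\end{equation}
By Eq.~(\ref{eom}), $i\partial_\tau\Phi=(w,\,r-2\eps^2A_\perp^2a)$. The first
two terms of $r$ contribute at most $2n+Wm_1$. For the third term, let $\psi$
be the state at time $\tau$. The commutator of $(A\hat b)_0$ with its adjoint
is at most one, and both operators commute with $\hat n_0$. Since
$\|(A\hat b)_0\psi\|^2=m_2$, we get
\begin{equation}
\|(A\hat X)_0\hat n_0\psi\|\le\sqrt{m_2}+\sqrt{n+m_2}~.
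\end{equation}
Moreover $\|\sum_\nu w^*_\nu\hat b_\nu\psi\|^2=\intk|w_\kk|^2N_\kk\le W^2n$.
Hence $|(w,F)|\le2W\sqrt{n(n+m_2)}$. With Eq.~(\ref{apriori}) this gives
$|\partial_\tau\Phi|\le CW\Lambda\eps^2$, and so
\begin{equation}\label{overlap}
|\Phi(\tau)-\Phi(0)|\le C\eps\,\xi/\sigma~.
\end{equation}
The four-operator term has thus been bounded by two-point functions, without
any factorization.

In the spirit of Pickl's counting method \cite{Pickl}, we next count the
excitations that the pair wave does not account for. Let
$\tilde K=\eps(a-w)$ and
$\hat\beta_\kk=\hat b_\kk-\tilde K_\kk\hat b^\dagger_{-\kk}$. The occupation
$q_\kk=\langle\hat\beta^\dagger_\kk\hat\beta_\kk\rangle$ equals
\begin{equation}
N_\kk-2\re(\tilde K_\kk^*P_\kk)+|\tilde K_\kk|^2(1-2n+N_\kk)~.
\end{equation}
In $Q=\intk q_\kk$ we eliminate $\re(a,P)$ by the energy relation
(\ref{energy}), and we express $(w,P)$ through $\Phi$. The terms in $(w,a)$
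cancel, leaving
\begin{equation}
Q\le\eps^2(1+\|w\|^2)+2\eps\,\re\Phi+2\eps m_1+Y+C\eps^3,
\end{equation}
where $Y=\intk|\tilde K_\kk|^2N_\kk$. Equations (\ref{apriori}) and (\ref{W})
give
\begin{equation}\label{Y}
Y\le2\eps^2(m_2+W^2n)\le C\eps^2\xi^2/\sigma^2~.
\end{equation}
Initially $P=0$, so that $\Phi(0)=-\eps(w(0),a)+O(\eps^2)$. If $\Phi$ is
replaced by $\Phi(0)$, the first two terms of the bound on $Q$ combine into
$\eps^2\|a-w(0)\|^2+O(\eps^3)$. Using Eqs.~(\ref{smooth}) and (\ref{overlap}),
we conclude that
\begin{equation}\label{Q}
Q+Y\le C\eps^2\Big(\sigma^4+\frac\xi\sigma+\frac{\xi^2}{\sigma^2}\Big)
\le C\eps^2\xi^{4/5}.
\end{equation}

The smallness of $Q$ determines the correlators. Dropping the index $\kk$, the
triangle inequality and the Cauchy-Schwarz inequality for
$\langle\hat b_{-\kk}\hat\beta_\kk\rangle$ give
\begin{align}
\sqrt N&\le\sqrt q+|\tilde K|\sqrt{1+N}~,\label{i}\\
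|P-\tilde K(1-2n+N)|&\le\sqrt{(1+N)q}~.\label{ii}
\end{align}
Let $\tilde R=|P-\tilde K|+N$. Where $N\le1$, we multiply Eq.~(\ref{i}) by
$\sqrt N$ and add Eq.~(\ref{ii}) to find
$\tilde R^2\le C(q+|\tilde K|^2N+n^2|\tilde K|^2)$. Where $N>1$,
Eq.~(\ref{i}) gives $N\le2q+4|\tilde K|^2N$. There we also have
$|P|\le\sqrt2N$ and $|\tilde K|\le N+|\tilde K|^2N$, so that
$\tilde R\le C(q+|\tilde K|^2N)$. Therefore
$\intk\tilde R^2/(1+\tilde R)\le C(Q+Y+\eps^6)$.

Finally, $\|K-\tilde K\|\le C\eps\sigma^2$ by Eq.~(\ref{smooth}). The
increasing function $\phi(x)=x^2/(1+x)$ satisfies
$\phi(x+y)\le4\phi(x)+4y^2$, so we may replace $\tilde K$ by $K$. This
completes the proof of Eq.~(\ref{main}).

The same estimates give the transverse spin. By the triangle inequality,
$\sqrt n$ differs from $[(1-2n)\|\tilde K\|^2+Y]^{1/2}$ by at most $\sqrt Q$.
Hence
\begin{equation}\label{Sx}
\langle\hat S^x_\mu\rangle=\frac12-2\eps^2\left[1-f(\tau)\cos2Bt\right]
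+O(\eps^2\xi^{2/5}).
\end{equation}
For $D=1$ the depletion becomes
$(J/4B)^2[1-2{\cal J}_1(Jt)\cos(2Bt)/(Jt)]$, which is the weak-coupling limit
of the free-fermion solution \cite{BMD}.

{\it Propagation speed:}
We first locate the pair wave and then transfer the result to the exact
correlators. At fixed $D$, Eqs.~(\ref{U}) and (\ref{P2}) show that, as
$\tau\to\infty$,
\begin{equation}
\sum_\nu|u_\nu|^2e^{i\vc p\cdot\nu/\tau}=\intk u^*_\kk u_{\kk-\vc p/\tau}
\to\intk\frac{e^{-i\vc p\cdot\nabla a_\kk}}{|G(a_\kk-i0)|^2}~.
\end{equation}
Under the probability $|u_\nu|^2$, the velocity $\nu/t$ is therefore
asymptotically distributed as
\begin{equation}\label{v}
\vc v_\kk=\frac{2J}Z(\sin k_1,\dots,\sin k_D)~,
\end{equation}
where $\kk$ has the probability density $|G(a_\kk-i0)|^{-2}$. To leading order
in $J/B$ we have $\vc v_\kk=2\nabla\omega_\kk$. The density is positive almost
everywhere, so the wave fills exactly the cube $|v_i|\le2J/Z$. The speed $2J/Z$
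along an axis is the weak-coupling limit of the estimate in Ref.~\cite{NTZ}.

Linear spin-wave theory omits the projector $\Pi$. It gives the density
$a_\kk^2$ instead, which vanishes quadratically for the fastest modes
$k_i=\pm\pi/2$. The correct density at these modes is $2$ in 1D and tends to
$2/\pi$ for large $D$. In 2D it vanishes only logarithmically. The spin-wave
profile is thus wrong already at leading order, in line with the 1D
observation of Ref.~\cite{KD}.

In high dimension the wave has a different shape. Write $u_\kk=V(a_\kk)$ with
$V(E)=e^{i\tau E}U_\tau(E)$. Since $\nabla^2a_\kk=-a_\kk$, the Fourier
transform of $(|\nu|^2/\tau^2-1)u_\nu$ is
\begin{equation}
-|\nabla a_\kk|^2\Big(\frac{V''}{\tau^2}+V\Big)
+(|\nabla a_\kk|^2-1)V+\frac{a_\kk V'}{\tau^2}~,
\end{equation}
where $|\nu|$ is the Euclidean distance. For $\tau\ge1$ and $D\ge3$,
Eq.~(\ref{U}) gives $|V|\le|E|+C$, $|V'|\le\tau(|E|+C)$ and
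\begin{equation}
\Big|\frac{V''}{\tau^2}+V\Big|\le\frac2\tau+\frac2\tau\int_0^\tau ds\,s|f(s)|~.
\end{equation}
Furthermore $|\nabla a_\kk|^2=1-\sum_i\cos(2k_i)/D$ is at most $2$, and the
average of $(|\nabla a_\kk|^2-1)^4$ is at most $C/D^2$. With Eq.~(\ref{P3}) we
obtain
\begin{equation}\label{shell}
\sum_\nu|u_\nu|^2\Big(\frac{|\nu|^2}{c^2t^2}-1\Big)^2\to0~,\quad
c=\frac J{\sqrt Z}~,
\end{equation}
when $D$ and $\tau$ tend to infinity in any manner. The wave is a thin
spherical shell. Its speed $c$ is twice the root-mean-square group speed of the
magnons, which at large $Z$ is smaller than the maximal one.

To pass to the exact correlators in real space, we split the zone according to
whether $R_\kk\le1$ or $R_\kk>1$. By Eq.~(\ref{main}), each of $P-K$ and $N$ is
the sum of two parts. The first has a squared norm at most $2\Delta$. The
second has a Fourier transform whose modulus integrates to at most $2\Delta$.
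For any summable test function $g$ we thus have
\begin{equation}\label{test}
|(g,P-K)|,\ |(g,N)|\le\sqrt{2\Delta}\,\|g\|+2\Delta\max_\kk|g_\kk|
\end{equation}
in the whole range of validity of Eq.~(\ref{main}).

In two cases no test function is needed, and
\begin{equation}\label{l2}
\sum_\nu\left(|P_\nu-K_\nu|^2+|N_\nu|^2\right)=o(\eps^2)~.
\end{equation}
The first case is fixed $D$ with $\xi\to0$ and $\tau\le\eps^{-2/D}$. For
$D\le2$ this is the whole range. By Eq.~(\ref{LR}) and the power series of $u$,
the sites outside a cube of side $C_D[\tau+\ln(1/\eps)]$ contribute
$o(\eps^2)$, for a suitable constant $C_D$. Inside the cube the second part is
at most $2\Delta$ on each site. The sum is then
$O(\Delta+\Delta^2\eps^{-2})+o(\eps^2)=o(\eps^2)$.

The second case is $Z\to\infty$ at fixed $J/B$ with
$\tau^2\le\ln(1/\eps)/200$. Writing sixth powers as convolutions,
Eqs.~(\ref{gauss}), (\ref{LR}) and (\ref{P1}) give
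$\intk R_\kk^6\le Ce^{144\tau^2}$. H\"older's inequality then yields
\begin{equation}
\int_{R_\kk>1}R_\kk^2\le C\Delta^{4/5}e^{144\tau^2/5}=O(\eps^{2.09})~,
\end{equation}
because here $\xi\le C\eps\ln(1/\eps)$. The modes with $R_\kk\le1$ contribute
at most $2\Delta$.

Both cases allow $\tau\to\infty$. By Eq.~(\ref{l2}), the exact weights
$|P_\nu/\eps-a_\nu|^2$ then have the same limiting distribution as
$|u_\nu|^2$. This is the cube (\ref{v}) in the first case and the shell
(\ref{shell}) in the second.

{\it Quench beyond the critical point:}
For $J>B$ the linearized equations amplify the uniform mode at the rate
$\gamma=2(BJ-B^2)^{1/2}$ \cite{NTZ}. A seed of size $1/Z$ growing at this rate
would produce order after a time $\gamma^{-1}\ln Z$. The bounds
(\ref{apriori}) exclude this, since they require only $\eps\Lambda\le1/8$. That
condition holds when $\eps\le1/100$ and $\eps\tau\le1/100$. For
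$\eps\le1/100$, any value of $J/B$, and all times
\begin{equation}\label{time}
t\le\frac{ZB}{25J^2}~,
\end{equation}
we therefore have
\begin{equation}
\langle\hat S^x_\mu\rangle\ge\frac12-18\eps^2,\quad
|M^{zz}_{0\nu}|\le\frac{n+\sqrt n}2\le3\eps
\end{equation}
for every $\nu\ne0$. The local order parameter
$\hat m=\sum_\nu T_{0\nu}\hat S^z_\nu/Z$ satisfies
\begin{equation}
\langle\hat m^2\rangle\le\frac{(\sqrt{m_2}+\sqrt{1+m_2})^2}{4Z}\le\frac1Z~,
\end{equation}
since $m_2\le19/64$. It stays within a factor four of its initial value
$1/(4Z)$, whereas its mean-field value in the ordered phase is
$(1-B^2/J^2)/4$.

This does not contradict the growth of the uniform mode. By Eq.~(\ref{gauss}),
the unstable modes $T_\kk>B/J$ fill at most a fraction $\exp(-ZB^2/2J^2)$ of
the zone, and they must compensate this weight before they affect a local
observable. This estimate suggests that order does appear after a time
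proportional to $Z$, but we have proved only the lower bound.

{\it In summary:}
We have shown that the correlations of the quenched quantum Ising model are
those of a hard-core magnon pair, with the error bound (\ref{main}) in every
dimension and for times that grow as a power of $B/J$ or of $Z$. At weak
coupling this establishes the propagation at twice the group velocity and gives
the full velocity distribution. At large $Z$ the pair wave is a shell moving at
the speed $J/\sqrt Z$ on both sides of the transition, and local order is
delayed by a time at least proportional to $Z$.

The speeds are obtained at leading order in $\eps$, so the results do not cover
$J\sim B$ in low dimension. For $D\ge3$ the site-by-site form (\ref{l2}) is
proved for shorter times than Eqs.~(\ref{main}) and (\ref{test}). The form of
the correlations for $Jt$ between $Z^{3/4}$ and $Z$ also remains open.

\end{document}
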